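\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Resonances Detect Spherical Symmetry in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider real potentials on $\real^3$ that are smooth on the closure of a strictly convex domain, vanish outside it, and have a jump, or a zero of finite order, along its boundary. We prove that if such a potential has the same eigenvalues and resonances as a radial potential of the same kind, then the two differ by a translation. No symmetry of the first potential is assumed, its domain is unknown, and the data are the unlabelled resonances of a single operator. Conditional stability from finitely many resonances follows.
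\end{abstract}

\maketitle

\section{Introduction}
A real, compactly supported potential $W$ in the Schr\"odinger equation
\begin{equation*}
-\Delta u+W(x)u=z^2u,\quad x\in\real^3,
\end{equation*}
singles out a discrete set of complex numbers $z$, namely its resonances and the square roots of its eigenvalues. The inverse resonance problem asks whether this set determines $W$.

In one dimension the answer is well understood. On the half-line it is yes \cite{BKW,K1}. On the line it is no in general, and one has to add a sequence of signs or the zeros of a reflection coefficient \cite{Z2,K2,B}. Stability from finitely many data was proved by Marletta, Shterenberg, and Weikard \cite{MSW} on the half-line (see also \cite{GS}) and by Bledsoe \cite{B} on the line. The one case in \cite{B} where eigenvalues and resonances suffice is the comparison with the zero potential.

Much less is known in higher dimensions. Smith and Zworski \cite{SmZ} showed that in odd dimensions the resonances characterize the zero potential and determine Sobolev regularity; for even dimensions see Christiansen \cite{C2}. Hislop and Wolf \cite{HW} proved compactness of certain isoresonant sets. For a radial potential one would like to use the half-line theory, but the resonances do not come labelled by angular momentum. More seriously, a second potential with the same resonances is not known to be radial, or even to be supported on a ball. The closest earlier result is that of Datchev and Hezari \cite{DH}, who determine a monotone radial potential among non-radial ones from the resonances of $-h^2\Delta+W$ for a whole sequence $h\to0$. For obstacles, Hassell and Zworski \cite{HZ} proved that the resonances determine a ball in $\real^3$.

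We prove uniqueness from one operator and without monotonicity. Among all potentials which are smooth up to the boundary of some strictly convex domain and have a jump, or a zero of finite order, at that boundary, \emph{every radial potential is determined up to a translation by its eigenvalues and resonances}. The spherical square well is the simplest example. Our argument does not cover non-convex supports or potentials that vanish to infinite order at the boundary, and our stability statement comes without a rate.

Several ingredients are adapted from other problems. Lemma~\ref{energy} is a boundary term in the expansions used in \cite{SmZ}. Resonances of radial potentials with a jump were analyzed by Zworski \cite{Z1}; for strings of resonances on logarithmic curves see \cite{Cu} and its references. We average over clusters of resonances as Weinstein \cite{We} did for clusters of eigenvalues (see \cite{PUV} for the Dirichlet-to-Neumann map). Lemma~\ref{volume} is a determinant version of the convex hull bound of Sj\"ostrand and Zworski \cite{SjZ}. The structure of the scattering matrix on the imaginary axis goes back to Lax and Phillips \cite{LP}.

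Section~\ref{scat} fixes notation and states the main result, Theorem~\ref{main}. In section~\ref{width} we find the width of the unknown support. Sections~\ref{dn} and~\ref{clusters} treat the direct problem on a ball, and section~\ref{edge} identifies the support and the boundary values. The last section completes the proof and gives the finite data statement, Corollary~\ref{stab}.

\section{Scattering theory}\label{scat}
Our potentials satisfy the following.
\begin{hyp}\label{A}
There is a bounded convex domain $\Omega\subset\real^3$, with smooth boundary of positive Gauss curvature, such that $W$ is real-valued, belongs to $C^\infty(\overline\Omega)$, and vanishes outside $\overline\Omega$. With $\rho$ the distance to $\partial\Omega$, there is an integer $m\ge0$ such that
\begin{equation}\label{order}
W=w\,\rho^m/m!+O(\rho^{m+1})
\end{equation}
near $\partial\Omega$, where $w$ is a function on $\partial\Omega$ which is non-zero on a dense set.
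\end{hyp}
We call $m$ the \emph{order} and $w$ the \emph{edge coefficient} of $W$.

Let $R_0(z)$ be the operator with kernel $e^{iz|x-y|}/(4\pi|x-y|)$. It is Hilbert--Schmidt on $L^2(\Omega)$, so
\begin{equation*}
D_W(z)={\det}_2(I+WR_0(z))
\end{equation*}
is entire. The \emph{resonances} of $W$ are the zeros of $D_W$, counted with multiplicity. They are the poles of the continued resolvent, and they include the square roots of the eigenvalues. The convention for the multiplicity of $z=0$ will not matter. See \cite[Chapter 3]{DZ} for these notions and \cite{Si} for determinants.

\begin{thm}\label{main}
Let $V$ and $W$ satisfy Assumption~\ref{A}, each with its own domain and order, and let $V$ be radial. If $V$ and $W$ have the same non-zero resonances, then $W(x)=V(x-x_0)$ for some $x_0\in\real^3$.
\end{thm}

The proof is completed in section~\ref{final}. It is essential that $W$ be real, by an observation of Christiansen \cite{C1}: if $f$ is radial, the determinant of $V+t(x_1+ix_2)f$ is entire in $t$ and independent of $\arg t$, hence constant.

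Let $B$ be the unit ball, $S$ the unit sphere, $r=|x|$, and $\jb t=1+|t|$. We write $\Pi_l$ for the projection of $L^2(S)$ onto the spherical harmonics of degree $l$, and $(f,g)=\int fg$ for the bilinear pairing. In a real orthonormal basis $Y_{ln}$ of spherical harmonics, the kernel of $Q(z)=R_0(-z)-R_0(z)$ is
\begin{equation}\label{Q}
-\frac{iz}{8\pi^2}\int_Se^{iz\omega\cdot(x-y)}d\omega
=-2iz\sum_{l,n}j_l(z|x|)j_l(z|y|)Y_{ln}\Big(\frac x{|x|}\Big)Y_{ln}\Big(\frac y{|y|}\Big).
\end{equation}
For $\im z\ge0$ we have $\norm{R_0(z)}\lesssim|z|^{-1}$ on $L^2(\Omega)$ \cite[Theorem 3.1]{DZ}. Hence $T_W=(I+WR_0(z))^{-1}W$ is uniformly bounded there for large $|z|$. The scattering determinant $s_W=\det(I+T_WQ)$ satisfies
\begin{equation}\label{Ds}
D_W(-z)=D_W(z)s_W(z)\exp\Big(\frac{iz}{2\pi}\int W\Big),
\end{equation}
because $I+WR_0(-z)=(I+WR_0(z))(I+T_WQ)$. By expanding in exterior powers one sees that
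\begin{equation}\label{rankone}
\Big|\det\Big(I+\sum K_i\Big)\Big|\le\prod(1+\norm{K_i})\quad\text{if each $K_i$ has rank one.}
\end{equation}

\begin{lem}\label{hadamard}
If $V$ and $W$ have the same non-zero resonances, then $D_V=D_W$.
\end{lem}
\begin{proof}
The function $D_W$ is bounded for $\im z\ge0$, and $D_W(i\sigma)\to1$ as $\sigma\to\infty$. We have
\begin{equation}\label{jbound}
|j_l(z)|\le e^{|\im z|}|z|^l/(2l+1)!!,
\end{equation}
so \eqref{Q} and \eqref{rankone} give $|s_W(z)|\le\exp(C|z|^3)$ for large $z$ with $\im z\ge0$. By \eqref{Ds}, $D_W$ has finite order. Hadamard's theorem gives $D_W/D_V=z^ke^{g(z)}$ with $g$ a polynomial. This can tend to $1$ along the imaginary axis only if it is identically $1$.
\end{proof}

For $\im z>0$ we may also regard $R_0(z)$ as an operator on $L^2(\real^3)$, where
\begin{equation}\label{R0}
\norm{R_0(z)}\le\frac1{|z|\im z},\qquad\norm{WR_0(z)}_{HS}^2=\frac{\norm W_2^2}{8\pi\im z}.
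\end{equation}
Thus for large $\im z$
\begin{equation}\label{born}
\log D_W=\sum_{n\ge2}\frac{(-1)^{n+1}}n\tau_n,\qquad\tau_n(z)=\tr(WR_0(z))^n.
\end{equation}
If $\mathcal A(t)$ is the mean over $\omega\in S$ of $\int W(x)W(x+t\omega)\,dx$, then
\begin{equation}\label{tau2}
\tau_2(z)=\frac1{4\pi}\int_0^\infty e^{2izt}\mathcal A(t)\,dt.
\end{equation}

\begin{lem}\label{energy}
Let $W$ satisfy Assumption~\ref{A}, and let \eqref{order} hold for some $m$, possibly with $w\equiv0$. Then, as $\sigma\to\infty$,
\begin{equation*}
\log D_W(i\sigma)=\sum_{j=0}^m\frac{\alpha_j}{\sigma^{2j+1}}+\frac{C_m}{\sigma^{2m+2}}\int_{\partial\Omega}w^2+O(\sigma^{-2m-3}),
\end{equation*}
where $\alpha_0=-\norm W_2^2/16\pi$ and $C_m\ne0$ depends only on $m$.
\end{lem}
\begin{proof}
Let $\mathbf n$ be the outer normal. For a real $f\in C^\infty(\overline\Omega)$, extended by zero, and $t>0$,
\begin{equation*}
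\norm{f(\cdot+t\omega)-f}_2^2=t\int_{\partial\Omega}f^2|\omega\cdot\mathbf n|+O(t^2).
\end{equation*}
Take $f=(\omega\cdot\nabla)^mW$, whose boundary value is $(-\omega\cdot\mathbf n)^mw$, and average over $\omega$. This gives
\begin{equation*}
\mathcal A^{(2m)}(t)=\mathcal A^{(2m)}(0)-\frac{(-1)^mt}{4m+4}\int_{\partial\Omega}w^2+O(t^2).
\end{equation*}
Since $\mathcal A$ is even and of class $C^{2m}$, \eqref{tau2} shows that $-\tau_2(i\sigma)/2$ has an expansion of the stated form.

For $n\ge3$ put $\mathcal C_n(y)=\int W(x)W(x+y_2)\cdots W(x+y_n)\,dx$. By scaling,
\begin{equation*}
\tau_n(i\sigma)=\sigma^{3-2n}\int\mathcal K_n(y)\,\mathcal C_n(y/\sigma)\,dy,
\end{equation*}
where $\mathcal K_n$ is even and has finite moments of all orders. The derivatives of $W$ of order at most $m$ are bounded, and those of order $m+1$ are finite measures. Hence all derivatives of $\mathcal C_n$ of order at most $2m+1$ are bounded: mollify, and integrate by parts until one factor carries at most $m+1$ derivatives and the others at most $m$. In Taylor's formula for $\mathcal C_n$ the odd terms integrate to zero. So $\tau_n(i\sigma)$ is a combination of $\sigma^{-3},\sigma^{-5},\dots$ up to $O(\sigma^{-2m-4})$. By \eqref{R0}, only finitely many $n$ matter.
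\end{proof}

From now on $V$ is the radial potential of Theorem~\ref{main}. Its domain is a ball, and after scaling both potentials we may take it to be $B$. Let $m$ be its order and $c\neq0$ its constant edge coefficient. If $W$ is as in the theorem, then Lemmas~\ref{hadamard} and~\ref{energy}, applied with the smaller of the two orders, show that $W$ also has order $m$ and that
\begin{equation}\label{inv}
\norm W_2=\norm V_2,\qquad\int_{\partial\Omega}w^2=4\pi c^2.
\end{equation}

\section{The width of the support}\label{width}
\subsection{Outline of the uniqueness proof}
We read the identity $D_W=D_V$ in four ways. The oscillation of $D_W$ along a horizontal line shows that $\Omega$ has diameter $2$. The growth of $s_W$ along logarithmic curves shows that $\vol\Omega\ge\vol B$, so $\Omega$ is a unit ball. The growth of $s_W$ along the imaginary axis then forces $w$ to be constant. Finally, when $w$ is constant there are isolated clusters of resonances, and their centers of mass determine the spherical mean of $W$. That mean is therefore $V$, and the first equality in \eqref{inv} gives $W=V$.

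\subsection{The oscillation of the determinant}
This section proves the following.
\begin{thm}\label{widththm}
Under the hypotheses of Theorem~\ref{main}, $\Omega$ has width $2$ in every direction.
\end{thm}

Let $h$ be the support function of $\Omega$, and let $b(\omega)=h(\omega)+h(-\omega)$ be its width. Let $a(\omega)$ be $w$ divided by the square root of the Gauss curvature, evaluated at the point with outer normal $\omega$. Then
\begin{equation}\label{a2}
\int_Sa^2=\int_{\partial\Omega}w^2.
\end{equation}
The integral of $W$ over the plane $x\cdot\omega=h(\omega)-s$ is smooth for $0\le s\le b(\omega)$, by the Morse lemma, and equals $2\pi a(\omega)s^{m+1}/(m+1)!+O(s^{m+2})$. Integration by parts gives the classical formula (compare \cite{He})
\begin{equation}\label{herz}
\hat W(s\omega)=\frac{2\pi}{s^{m+2}}\Big[i^{m+2}a(\omega)e^{-ish(\omega)}+(-i)^{m+2}a(-\omega)e^{ish(-\omega)}+O(s^{-1})\Big]
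\end{equation}
as $s\to\infty$, uniformly in $\omega$. In particular $|\hat W(\xi)|\lesssim\jb\xi^{-m-2}$.

Fix a large $\mu_0$ and $\varphi\in C_c^\infty(0,\infty)$ with $\varphi(4)=1$. Put $\psi(z)=\int\varphi(t)e^{izt}dt$ and
\begin{equation*}
[f](\lambda)=\frac1{2\pi}\int_{\im z=\mu_0}f(z)\psi(\lambda-z)\,dz,\qquad\lambda>1.
\end{equation*}
By Fourier inversion, for $F$ of polynomial growth,
\begin{equation}\label{window}
f(z)=\int_0^\infty F(t)e^{izt}dt\quad\text{implies}\quad[f](\lambda)=\int\varphi(t)F(t)e^{i\lambda t}dt.
\end{equation}

\begin{lem}\label{second}
There is $C_m'\ne0$, depending only on $m$, such that
\begin{equation*}
\lambda^{2m+3}[\tau_2](\lambda)=C_m'\int_Sa(\omega)a(-\omega)\frac{\varphi(2b(\omega))}{b(\omega)}e^{2i\lambda b(\omega)}d\omega+O(\lambda^{-1}).
\end{equation*}
\end{lem}
\begin{proof}
We have $\mathcal A(t)=(2\pi)^{-3}\int|\hat W(\xi)|^2\sin(t|\xi|)/(t|\xi|)\,d\xi$. Define the Schwartz function $\Psi(s)=\int\varphi(2t)t^{-1}e^{ist}dt$. By \eqref{tau2} and \eqref{window}, up to a non-zero constant factor and an error $O(\lambda^{-\infty})$, $[\tau_2](\lambda)$ equals
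\begin{equation*}
\int_S\int_0^\infty s|\hat W(s\omega)|^2\Psi(2\lambda-s)\,ds\,d\omega.
\end{equation*}
By \eqref{herz},
\begin{equation*}
\frac{s^{2m+4}}{4\pi^2}|\hat W(s\omega)|^2=a(\omega)^2+a(-\omega)^2+2(-1)^ma(\omega)a(-\omega)\cos(sb(\omega))+O(s^{-1}).
\end{equation*}
We may replace $s^{-2m-3}$ by $(2\lambda)^{-2m-3}$ within the stated error. It remains to note that $\int_\real\Psi=0$ and $\int_\real\Psi(2\lambda-s)\cos(sb)\,ds=\pi b^{-1}\varphi(2b)e^{2i\lambda b}$.
\end{proof}

\begin{lem}\label{higher}
We have $\sum_{n\ge3}|[\tau_n](\lambda)|=O(\lambda^{-2m-13/4})$.
\end{lem}
\begin{proof}
By \eqref{R0}, the terms with $n\ge2m+6$ contribute $O(\lambda^{-2m-4})$ in total. For the others we write the trace in Fourier variables and combine the denominators with Feynman parameters. This gives
\begin{equation}\label{feyn}
\tr\prod_{j=1}^nW_jR_0(z)=c_n\int_{\xi_1+\dots+\xi_n=0}\prod_j\hat W_j(\xi_j)\int(\beta-z^2)^{3/2-n}d\alpha\,d\xi.
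\end{equation}
Here $d\alpha$ is the uniform probability measure on the simplex $\alpha_j\ge0$, $\sum\alpha_j=1$, and $\beta=\sum_{i<j}\alpha_i\alpha_j|v_i-v_j|^2$, where $v_j=\xi_1+\dots+\xi_j$. We shall use the Laplace transform
\begin{equation}\label{lap}
(\beta-z^2)^{-k-1/2}=c_k'\int_0^\infty e^{izt}t^{2k}\int_{-1}^1e^{its\sqrt\beta}(1-s^2)^{k-1/2}ds\,dt,\qquad k\ge0.
\end{equation}

Suppose first that $4\le n<2m+6$. Split $W=W'+W''$ by a smooth Fourier cutoff, so that both parts are uniformly bounded, $\hat W'$ is supported in $|\xi|\le\lambda/2n$, and $\hat W''$ is supported in $|\xi|\ge\lambda/4n$. Expand $\tau_n$ accordingly. If a term has at most one factor $W''$, then $\sqrt\beta\le\lambda/2$ in \eqref{feyn}. By \eqref{window} and \eqref{lap} it contributes $O(\lambda^{-\infty})$.

Every other term is at most $C|z|^{-2}\norm{\,|R_0|^{1/2}W''|R_0|^{1/2}}_{HS}^2$ on the line $\im z=\mu_0$. On that line $s/|s^2-z^2|\lesssim\jb{s-|\re z|}^{-1}$ for $s>0$. Bipolar coordinates therefore give
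\begin{equation*}
\int\frac{dv}{\big||v|^2-z^2\big|\,\big||v-\xi|^2-z^2\big|}\lesssim\frac1{|\xi|}\iint_{|s-s'|\le|\xi|}\frac{ds\,ds'}{\jb s\jb{s'}}\lesssim\frac{\log^2(2+|\xi|)}{|\xi|}.
\end{equation*}
Integrating against $|\hat W''(\xi)|^2$, we find that the squared Hilbert--Schmidt norm is $O(\lambda^{-2m-2}\log^2\lambda)$. Hence $[\tau_n]=O(\lambda^{-2m-4}\log^2\lambda)$.

Now let $n=3$. Let the triangle $v_1v_2v_3$ have area $A$, circumcenter $o$, and circumradius $R$. Then $\beta=R^2-|\sum\alpha_jv_j-o|^2$. So $\beta$ has the distribution $\theta(\beta)\,d\beta/2A$, where $\theta(\beta)$ is the angular measure of the part of the circle with center $o$ and radius $\sqrt{R^2-\beta}$ that lies in the triangle. Each ray from $o$ meets the triangle in an interval, so $\theta$ has total variation at most $4\pi$. Integration by parts turns the inner integral in \eqref{feyn} into $A^{-1}\int(\beta-z^2)^{-1/2}d\theta(\beta)$. By \eqref{window}, \eqref{lap}, and the asymptotics of $J_0$,
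\begin{equation*}
[(\beta-z^2)^{-1/2}](\lambda)=\int\varphi(t)e^{i\lambda t}J_0(t\sqrt\beta)\,dt=O\big(\lambda^{-1/2}\jb{\lambda-\sqrt\beta}^{-M}\big)
\end{equation*}
for every $M$.

By symmetry we may assume $|\xi_3|\le|\xi_2|\le|\xi_1|=N$. Write $\xi_1=N\omega$, $\xi_3=Nv$, and $\beta=N^2\beta'$, so that $|v|\le1$ and $0\le\beta'\le1$. Then $d\xi=N^5dN\,d\omega\,dv$ and $2A=N^2|\omega\times v|$. As a function of $\beta'$, $\theta$ does not depend on $N$. Moreover $\prod|\hat W(\xi_j)|\lesssim\jb N^{-2m-4}(N|v|)^{-7/4}$. We integrate in $N$ first:
\begin{equation*}
\int_0^\infty N^{5/4}\jb N^{-2m-4}\jb{\lambda-N\sqrt{\beta'}}^{-M}dN\lesssim\lambda^{-2m-11/4},
\end{equation*}
uniformly in $\beta'$. Since $\int_{|v|\le1}|v|^{-7/4}|\omega\times v|^{-1}dv$ is finite, $[\tau_3]=O(\lambda^{-2m-13/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{widththm}]
Multiply $[\log D_W]=[\log D_V]$ by $\lambda^{2m+3}e^{-4i\lambda}$, average over $N\le\lambda\le2N$, and let $N\to\infty$. For $V$ we have $a\equiv c$ and $b\equiv2$. The two lemmas, dominated convergence, \eqref{inv}, and \eqref{a2} give
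\begin{equation*}
\int_{\{b=2\}}a(\omega)a(-\omega)\,d\omega=4\pi c^2=\int_Sa^2.
\end{equation*}
The set $\{b=2\}$ is symmetric, so the left side is at most $\int_{\{b=2\}}a^2$. Thus $a$ vanishes on the open set $\{b\ne2\}$. By Assumption~\ref{A} that set is empty.
\end{proof}

\section{The effect of a potential on the Dirichlet-to-Neumann map}\label{dn}
In this section and the next, all potentials are real and belong to $C^\infty(\overline B)$.

\subsection{Reduction to the sphere and preliminary estimates}
Let $z$ lie in the open first quadrant. We write $R^D_W$ for the Dirichlet resolvent of $-\Delta+W-z^2$ in $B$ and $\Lambda_W$ for its Dirichlet-to-Neumann map. Let $P$ be the Poisson operator of $-\Delta-z^2$, with transpose $P^t$. By Green's formula,
\begin{equation}\label{X}
X_W:=\Lambda_W-\Lambda_0=P^t(I+WR_0^D)^{-1}WP.
\end{equation}
The part linear in $W$ is $L_W=P^tWP$. For radial $W$ these operators act on degree $l$ as scalars $X_{W,l}$ and $L_{W,l}$.

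Put $\hj_l(z)=zj_l(z)=(\hat h_l^+(z)+\hat h_l^-(z))/2$, where $\hat h_l^\pm$ are the Riccati--Hankel functions. Let $G$ be the operator on $L^2(S)$ whose kernel is that of $R_0(-z)$. Its eigenvalues are
\begin{equation}\label{g}
g_l(z)=\frac{\hj_l(z)\hat h_l^-(z)}{iz}=\frac12\int_0^2e^{-izt}\,\mathsf P_l(1-t^2/2)\,dt,
\end{equation}
where $\mathsf P_l$ is the Legendre polynomial.

\begin{lem}\label{reduce}
In the open first quadrant, $D_W(-z)$ and ${\det}_2(I+GX_W)$ have the same zeros with the same multiplicities.
\end{lem}
\begin{proof}
Inside $B$ the single layer potential is $PG$. By transposition, the boundary value of $R_0(-z)f$ is $GP^tf$. Hence $R_0(-z)=R_0^D+PGP^t$, and
\begin{equation}\label{krein}
I+WR_0(-z)=(I+WR_0^D)\big(I+(I+WR_0^D)^{-1}WPGP^t\big).
\end{equation}
The first factor is invertible because $z^2\notin\real$. Now $\det_2$ is multiplicative up to a non-vanishing holomorphic factor, and $\det_2(I+KK')=\det_2(I+K'K)$.
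\end{proof}

Fix $K\ge1$, $p_*<1$, and a small $\eta>0$. For the rest of the section
\begin{equation*}
z=\lambda+i\mu,\qquad\tfrac12\log\lambda\le\mu\le K\log\lambda,\qquad\lambda\text{ large}.
\end{equation*}
Constants may depend on $K$, $p_*$, $\eta$, and the potentials. We put $\nu_l=l+\frac12$ and $p_l=\nu_l/\lambda$. For $p_l\le p_*$ we also put
\begin{equation*}
E_l=\exp\big(-2\mu\sqrt{1-p_l^2}\big).
\end{equation*}
Call an operator \emph{banded} if it differs by $O(\lambda^{-\infty})$ in norm from one whose blocks $\Pi_j\,\cdot\,\Pi_{j'}$ vanish for $|j-j'|>\lambda^\eta$. The norm of a banded operator is at most $3\lambda^\eta$ times that of its largest block, up to $O(\lambda^{-\infty})$.

\begin{lem}\label{apriori}
\textup{(i)} The operators $X_W$ and $L_W$ are uniformly bounded and banded.

\textup{(ii)} There is $p_K<1$, depending only on $K$, such that $|g_l|\lesssim\lambda^{-1/4}$ whenever $p_l\ge p_K$.
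\end{lem}
\begin{proof}
(i) We have $\norm{R_W^D}\le(2\lambda\mu)^{-1}$. If $v=R_0^Df$, then $F=-\Delta v-\re(z^2)v$ satisfies $\norm F\le2\norm f$, and so $\lambda\norm v+\norm{\nabla v}\lesssim\norm f$. Rellich's identity gives
\begin{equation*}
\norm{\partial_rv}_{L^2(S)}^2\lesssim\norm{\nabla v}^2+\lambda^2\norm v^2+\norm F\norm{\nabla v}\lesssim\norm f^2.
\end{equation*}
Since $P^tf=-\partial_rv$, we get $\norm P\lesssim1$. To obtain bandedness with error $O(\lambda^{-N})$, truncate the Neumann series in \eqref{X} after $N$ terms. Then discard the spherical harmonics of degree above $\lambda^\eta/N$ in $W$, which changes $W$ by $O(\lambda^{-\infty})$ uniformly.

(ii) Let $t_0=1/8K$, and split the integral in \eqref{g} smoothly into parts with $t\le2t_0$ and $t\ge t_0$. In the first, $|e^{-izt}|\le\lambda^{1/4}$ and $|\mathsf P_l(1-t^2/2)|\lesssim(lt)^{-1/2}$, which gives $O(\lambda^{-1/4})$. The second has the form $\int_Se^{-izt}f\,\mathsf P_l(\omega\cdot\omega_0)\,d\omega$, where $t=|\omega-\omega_0|$ and $f$ is smooth. On the support of $f$ the function $t$ is smooth and $|\nabla t|^2=1-t^2/4\le1-t_0^2/4$. If $p_K^2>1-t_0^2/4$, then $|z^2|\nabla t|^2-l(l+1)|\gtrsim l^2$ there. Dividing repeatedly by this factor, we find for each $N$ a smooth $\tilde f$ with
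\begin{equation*}
(\Delta_S+l(l+1))(e^{-izt}\tilde f)=e^{-izt}(f+O(\lambda^{-N})).
\end{equation*}
The left side is orthogonal to degree $l$, so the second part is $O(\lambda^{2K-N})$.
\end{proof}

\subsection{The difference of $X_W$ and its linear part}
\begin{thm}\label{rows}
If $W=O(\rho^m)$ and $p_l\le p_*$, then
\begin{equation*}
\norm{\Pi_lL_W}\lesssim\lambda^\eta(\lambda^{-m-1}+E_l),\qquad\norm{\Pi_l(X_W-L_W)}\lesssim\lambda^{\eta-1}(\lambda^{-m-2}+E_l).
\end{equation*}
\end{thm}
\begin{proof}
Let $Y$ and $Y'$ be unit spherical harmonics of degrees $l$ and $l'$ with $|l-l'|\le\lambda^\eta$. We shall prove that, for every $\eta'>0$,
\begin{equation}\label{goal}
|\partial_t^q(\Lambda_{tW}Y',Y)|\lesssim\lambda^{1-q(m+2)}+\lambda^{1-q+\eta'}E_l,\qquad q=1,2,\quad0\le t\le1.
\end{equation}
Since $\eta$ and $\eta'$ are arbitrary, the theorem then follows from Taylor's formula in $t$ and bandedness.

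Fix a small $\delta>0$. For $p_l+\delta\le r\le1$ put $k(r)=(z^2-\nu_l^2/r^2)^{1/2}$ and $\phi(r)=\int_r^1k$. Then $|k|\asymp\lambda$, $\im k>0$, and
\begin{equation*}
\im\phi=\mu\sqrt{1-p_l^2}-\mu\sqrt{r^2-p_l^2}+o(1).
\end{equation*}
For $u=r^{-1}e^{i\phi}a(r,\omega)$ we have
\begin{gather*}
(-\Delta+tW-z^2)u=r^{-1}e^{i\phi}(\lambda\mathcal Ta-\partial_r^2a+tWa),\\
\lambda\mathcal T=2ik\partial_r+ik'-r^{-2}(\Delta_S+\nu_l^2).
\end{gather*}
Let $\Pi^\flat$ project onto the degrees $j$ with $|j-l|\le\sqrt\lambda$. Take $a=\sum_{n=0}^N\lambda^{-n}a_n$ with $N$ large, where
\begin{equation*}
\mathcal Ta_0=0,\quad a_0(1)=Y;\qquad\mathcal Ta_n=\partial_r^2a_{n-1}-t\Pi^\flat Wa_{n-1},\quad a_n(1)=0.
\end{equation*}
On degree $j$ these are scalar differential equations. The coefficient $(j(j+1)-\nu_l^2)/(2ikr^2)$ and its derivatives are $O(\jb{j-l})$, while its real part is $o(1)$. So the solution operators are uniformly bounded. The $(j,j')$ blocks of multiplication by $\partial_r^iW$ are $O(\jb{j-j'}^{-\infty})$. By induction, $\norm{\Pi_j\partial_r^ia_n}=O(\jb{j-l}^{-\infty})$ uniformly in $\lambda$.

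Write $a_n=\sum_{q\le n}t^qa_{nq}$. The coefficients obey the same bounds, so $\partial_t^qa$ and its $r$-derivatives are $O(\lambda^{-q})$. At $r=1$, solving the equation raises the order of vanishing by one, $\partial_r^2$ lowers it by at most two, and $W$ raises it by $m$. By induction, $a_{nq}$ vanishes there to order at least $q(m+2)-n$. Hence
\begin{equation}\label{normal}
\partial_t^q\partial_ru|_{r=1}=O(\lambda^{1-q(m+2)}),\qquad q=1,2.
\end{equation}

Let $\chi(r)$ be a smooth cutoff which is $0$ for $r\le p_l+\delta$ and $1$ for $r\ge p_l+2\delta$. Put $v=\chi u$ and $f=(-\Delta+tW-z^2)v$. Up to $O(\lambda^{-N})$, with $t$-derivatives, $f$ equals $[-\Delta,\chi]u$. This is supported in the shell $p_l+\delta\le r\le p_l+2\delta$, where $|e^{i\phi}|\lesssim\eps:=\lambda^{2K\sqrt\delta}E_l^{1/2}$. Therefore, in $L^2$ of the shell,
\begin{equation*}
\partial_t^qf=O(\lambda^{1-q}\eps),\qquad\partial_t^qv=O(\lambda^{-q}\eps),\qquad q=0,1,2.
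\end{equation*}
Construct $v'$ and $f'$ from $Y'$ with the same $\chi$. They satisfy the same bounds. The exact solution with boundary value $Y'$ is $v'-R^D_{tW}f'$, so Green's formula gives
\begin{equation*}
(\Lambda_{tW}Y',Y)=(\partial_rv|_{r=1},Y')+(f,v')-(f,R^D_{tW}f').
\end{equation*}
We have $\partial_t^qR^D_{tW}=O(\lambda^{-1-q})$. The $q$th derivative of the last two terms is therefore $O(\lambda^{1-q}\eps^2)$. With \eqref{normal} and $4K\sqrt\delta\le\eta'$, this proves \eqref{goal}.
\end{proof}

\subsection{The linear part for a radial potential}
Put
\begin{equation*}
k_l=(z^2-\nu_l^2)^{1/2},\qquad\zeta_l(z)=k_l-\nu_l\arccos(\nu_l/z)-\pi/4.
\end{equation*}
We use Debye's asymptotics in the form given by the Liouville--Green theorem \cite[Chapters 6 and 10]{O}: for fixed $\delta>0$, uniformly for $\re z\ge(1+\delta)\nu_l$,
\begin{equation}\label{debye}
\hat h_l^\pm(z)=(z/k_l)^{1/2}e^{\pm i\zeta_l(z)}\big(1+O(1/\re z)\big).
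\end{equation}
By Cauchy's estimates the error may be differentiated. For our $z$ and $p_l\le p_*$ it follows that
\begin{equation}\label{gsize}
|e^{2i\zeta_l}|\asymp E_l,\qquad\hat h_l^-/2\hj_l=1+O(E_l),\qquad|g_l|\asymp(\lambda E_l)^{-1}.
\end{equation}
The X-ray transform of a radial potential $U$ is
\begin{equation*}
\mathcal XU(p)=2\int_p^1\frac{U(r)\,r\,dr}{\sqrt{r^2-p^2}}.
\end{equation*}

\begin{lem}\label{linear}
Let $U=\gamma\rho^n/n!+O(\rho^{n+1})$ be radial, with $\gamma\in\real$, and let $p_l\le p_*$. Then
\begin{equation*}
g_lL_{U,l}=-\gamma\Big(\frac i{2k_l}\Big)^{n+2}e^{-2i\zeta_l}-\frac i{2\lambda}\mathcal XU(p_l)+O\Big(\frac1{\lambda^{n+3}E_l}+\frac{E_l}\lambda+\frac{\log\lambda}{\lambda^2}\Big).
\end{equation*}
\end{lem}
\begin{proof}
We have $g_lL_{U,l}=(\hat h_l^-/2\hj_l)\,\mathcal I$, where $\mathcal I=(2/iz)\int_0^1U\hj_l(zr)^2dr$. By \eqref{gsize} it suffices to prove the formula for $\mathcal I$. By a partition of unity there are two cases.

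Suppose $U$ is supported in $r\ge(1+p_*)/2$. Insert \eqref{debye} in $4\hj_l^2=(\hat h_l^-)^2+2\hat h_l^+\hat h_l^-+(\hat h_l^+)^2$. Repeated integration by parts in the first term gives the first term of the lemma, with error $O(\lambda^{-n-3}/E_l)$. The second gives the X-ray transform, because
\begin{equation*}
(\hat h_l^+\hat h_l^-)(zr)=r(r^2-p_l^2)^{-1/2}+O(\lambda^{-1}\log\lambda).
\end{equation*}
The third contributes $O(\lambda^{-2})$ after one integration by parts.

Suppose instead that $U\in C_c^\infty(B)$. Regard $\hat U$ as an even entire function of $|\xi|$. The addition theorem gives
\begin{equation*}
\mathcal I=\frac z{4\pi i}\int_0^2\hat U(zt)\,\mathsf P_l(1-t^2/2)\,t\,dt.
\end{equation*}
On this interval $e^{\mu t}$ is bounded by a constant times a power of $\jb{\lambda t}$. So $\hat U(zt)=\hat U(\lambda t)+O(\mu t\jb{\lambda t}^{-\infty})$. Laplace's integral for $\mathsf P_l$ gives $\mathsf P_l(1-t^2/2)=J_0(lt)+O(lt^2)$. Hence
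\begin{equation*}
\mathcal I=\frac1{4\pi i\lambda}\int_0^\infty\hat U(s)J_0(p_ls)\,s\,ds+O(\lambda^{-2}\log\lambda).
\end{equation*}
The last integral equals $2\pi\mathcal XU(p_l)$.
\end{proof}

\section{Clusters of resonances along logarithmic curves}\label{clusters}
Call $p\in(0,1)$ \emph{admissible} if $\inf_{j\ge1}j^2|\sin(2j\arccos p)|>0$. Almost every $p$ is admissible. Fix such a $p$, put
\begin{equation*}
\kappa=\frac{m+2}{2\sqrt{1-p^2}},
\end{equation*}
and take $K=\kappa+1$ and $\max(p,p_K)<p_*<1$. For $p_j\le p_*$ define
\begin{equation*}
A_j(z)=c\,(i/2k_j)^{m+2}e^{-2i\zeta_j(z)},\qquad\text{so that}\quad|A_j|\asymp\lambda^{-m-2}/E_j.
\end{equation*}
Regarding $\nu=\nu_j$ as a continuous variable, we have
\begin{equation}\label{dA}
\partial_z\log A_j=-\frac{2ik_j}z+O(\lambda^{-1}),\qquad\partial_\nu\log A_j=2i\arccos\frac\nu z+\frac{(m+2)\nu}{k_j^2}.
\end{equation}
At the point $\nu_l/p+i\kappa\log l$ we have $|A_l|\asymp1$. By \eqref{dA} and Rouch\'e's theorem, for large $l$ there is a solution $z_l$ of $A_l(z_l)=1$ within a bounded distance of that point. In this section $\lambda=\re z_l$, and $\mathcal D_l$ is the closed disk with center $z_l$ and radius $\lambda^{-9/10}$. We write $\overline W$ for the spherical mean of $W$.

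\begin{thm}\label{cluster}
Let $W\in C^\infty(\overline B)$ be real and of order $m$, and let $l$ be large.
\begin{itemize}
\item[(i)] If $w\equiv-c$, then $D_W(-z)$ has no zeros in $\mathcal D_l$.
\item[(ii)] If $w\equiv c$, then $D_W(-z)$ has exactly $2l+1$ zeros in $\mathcal D_l$. Let $z_l(W)$ be their mean, and write $\overline W-V=\gamma\rho^{m+1}/(m+1)!+O(\rho^{m+2})$. Then
\begin{equation*}
\lim_{l\to\infty}4\lambda\sqrt{1-p^2}\,\big(z_l(W)-z_l(V)\big)=\mathcal X(\overline W-V)(p)+\frac\gamma{c\sqrt{1-p^2}}.
\end{equation*}
\end{itemize}
\end{thm}

We first show that the other angular momenta stay away from the disk.

\begin{lem}\label{sep}
If $z\in\mathcal D_l$, $j\ne l$, and $p_j\le p_*$, then $|1\pm A_j(z)|\gtrsim\lambda^{-4/5}(1+|A_j(z)|)$.
\end{lem}
\begin{proof}
By \eqref{dA}, $\log A_j$ varies by $O(\lambda^{-9/10})$ on the disk, so we may take $z=z_l$. The real part of $\partial_\nu\log A_j$ is at most $-\nu/\lambda^2$, because $\mu\to\infty$. Hence $|\log|A_j||\gtrsim|j-l|/\lambda$, which settles the case $|j-l|\ge\lambda^{1/5}$. For $|j-l|<\lambda^{1/5}$, \eqref{dA} gives
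\begin{equation*}
A_j=e^{2i(j-l)\arccos p}+O(\lambda^{-3/5}).
\end{equation*}
By admissibility, $|\im A_j|\gtrsim\lambda^{-2/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cluster}]
Let $w\equiv\pm c$ and $z\in\mathcal D_l$. By Lemma~\ref{reduce} we must study
\begin{equation*}
I+GX_W=F+Z,\qquad F=I+GX_{\overline W},\quad Z=G(X_W-X_{\overline W}).
\end{equation*}
The operator $F$ acts on degree $j$ as a scalar $F_j$. For $p_j\le p_*$, Theorem~\ref{rows}, \eqref{gsize}, and Lemma~\ref{linear} give
\begin{equation}\label{F}
F_j=1+g_jL_{\overline W,j}+O\big(\lambda^{\eta-2}(1+|A_j|)\big)=1\mp A_j+O\big(\lambda^{-1}(1+|A_j|)\big).
\end{equation}
Since $w$ is constant, $W-\overline W=O(\rho^{m+1})$. Apply the first estimate of Theorem~\ref{rows} to $W-\overline W$, and the second to $W$ and $\overline W$. This gives
\begin{equation*}
\norm{\Pi_jZ}\lesssim\lambda^{\eta-1}(1+|A_j|),\qquad p_j\le p_*.
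\end{equation*}
For $p_j>p_*$, Lemma~\ref{apriori} gives $|F_j-1|+\norm{\Pi_jZ}\lesssim\lambda^{-1/4}$. Put $\Pi'=I-\Pi_l$. By Lemma~\ref{sep} the numbers $g_j/F_j$, $j\neq l$, are bounded by a fixed power of $\lambda$. So $F^{-1}\Pi'Z$ is banded, and
\begin{equation}\label{small}
\norm{F^{-1}\Pi'Z}\lesssim\lambda^{2\eta-1/5}.
\end{equation}
If $w\equiv-c$, then also $F_l=2+o(1)$, so $F+Z$ is invertible. This proves (i).

Let $w\equiv c$. For $j=l$, \eqref{F} holds on the disk of radius one about $z_l$. With \eqref{dA} and Cauchy's estimate this gives
\begin{equation}\label{Fl}
F_l'=2i\sqrt{1-p^2}+o(1)\ \text{ on }\mathcal D_l,\qquad|F_l|\asymp\lambda^{-9/10}\ \text{ on }\partial\mathcal D_l,
\end{equation}
and $F_l$ has exactly one zero in $\mathcal D_l$. By \eqref{small}, $\Pi'(F+Z)\Pi'$ is invertible on the range of $\Pi'$. Block triangular factorization shows that $\det_2(F+Z)$ is a non-vanishing holomorphic multiple of the determinant of the matrix $F_l+Z_l$ of size $2l+1$, where
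\begin{equation*}
Z_l=\Pi_lZ\Pi_l-\Pi_lZ\Pi'\big(\Pi'(F+Z)\Pi'\big)^{-1}\Pi'Z\Pi_l.
\end{equation*}
We have $\norm{Z_l}\lesssim\lambda^{\eta-1}$, and the second term has norm $O(\lambda^{3\eta-6/5})$. Since $\sum_nY_{ln}^2$ is constant, $\tr\Pi_lL_{W-\overline W}=0$. Theorem~\ref{rows} therefore gives
\begin{equation*}
|\tr Z_l|\lesssim(2l+1)\lambda^{3\eta-6/5}.
\end{equation*}
On $\partial\mathcal D_l$ we have $\norm{Z_l/F_l}\lesssim\lambda^{\eta-1/10}$. By the argument principle there are exactly $2l+1$ zeros in $\mathcal D_l$. For $\overline W$ they all lie at the zero of $F_l$. Expanding the logarithm to first order, we get
\begin{align*}
z_l(W)-z_l(\overline W)&=\frac{-1}{2\pi i(2l+1)}\oint_{\partial\mathcal D_l}\tr\log(I+Z_l/F_l)\,dz\\
&=O(\lambda^{3\eta-6/5}+\lambda^{2\eta-11/10})=o(\lambda^{-1}).
\end{align*}

It remains to compare $\overline W$ with $V$. On $\mathcal D_l$ we have $A_l=1+o(1)$ and $k_l\sim\lambda\sqrt{1-p^2}$. Use the first equality in \eqref{F}, and Lemma~\ref{linear} with $U=\overline W-V$ and $n=m+1$. They show that the function $F_l$ of $\overline W$ minus that of $V$ equals
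\begin{equation*}
-\frac i{2\lambda}\Big(\mathcal X(\overline W-V)(p)+\frac\gamma{c\sqrt{1-p^2}}+o(1)\Big).
\end{equation*}
By \eqref{Fl}, their zeros differ by the stated amount.
\end{proof}

\section{The support and the edge coefficient}\label{edge}
We return to the potential $W$ of Theorem~\ref{main} and prove the following.
\begin{thm}\label{ball}
The domain $\Omega$ is a ball of radius one, and $w\equiv c$ or $w\equiv-c$.
\end{thm}
The proof comes after three lemmas on the size of the scattering determinant. They apply because, by \eqref{Ds} and Lemma~\ref{hadamard},
\begin{equation}\label{ss}
\log|s_W(z)|=\log|s_V(z)|+O(|z|).
\end{equation}

\begin{lem}\label{volume}
There is $C=C(\Omega)$ such that, for every $K$ and $1\le\mu\le K\log\lambda$,
\begin{equation*}
\log|s_W(\lambda+i\mu)|\le(\pi^{-1}\vol\Omega+o(1))\lambda^2\mu+C\lambda^2\log\lambda,\qquad\lambda\to\infty.
\end{equation*}
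\end{lem}
\begin{proof}
Fix a small $\delta>0$. Cover $S$ by finitely many patches of diameter at most $\delta$, where the $k$th patch is centered at $\omega_k$ and is a graph $\omega(\xi)$ over an open square $\Sigma_k\subset\omega_k^\perp$. We can arrange that $\sum|\Sigma_k|\le4\pi+\delta$. Choose smooth $\chi_k$ supported in the patches with $\sum\chi_k^2=1$, and write $\chi_k^2\,d\omega=\tilde\chi_k^2\,d\xi$. By \eqref{Q} and Parseval's identity on each square,
\begin{equation*}
Q=-\frac{iz}{8\pi^2}\sum_{k,n}f_{kn}^+\otimes f_{kn}^-,\qquad f_{kn}^\pm(x)=|\Sigma_k|^{-1/2}\int\tilde\chi_k\,e^{\pm i(z\omega(\xi)\cdot x-n\cdot\xi)}d\xi.
\end{equation*}
Here $n$ runs over a lattice in $\omega_k^\perp$ of density $|\Sigma_k|/4\pi^2$.

Consider the line $n/\lambda+\real\omega_k$. If $x\in\Omega$ has distance at least $C_1\delta$ from it, where $C_1=C_1(\Omega)$ is large, then the phase is non-stationary and $f_{kn}^\pm(x)=O((\lambda+|n|)^{-\infty})$. So the lines that miss the convex set $\Omega_\delta=\Omega+C_1\delta B$ are negligible. Suppose the line meets $\Omega_\delta$ in a chord of length $T_{kn}$. Any $x,y\in\Omega$ within $C_1\delta$ of the line project onto that chord, so $\omega_k\cdot(y-x)\le T_{kn}$. Hence
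\begin{equation*}
\norm{f_{kn}^+}_{L^2(\Omega)}\norm{f_{kn}^-}_{L^2(\Omega)}\lesssim\exp\big(\mu(T_{kn}+C_1\delta)\big).
\end{equation*}
For large $\lambda$ there are at most $C(\Omega)\lambda^2$ such pairs $(k,n)$. By Riemann sums, $\sum_nT_{kn}\sim\lambda^2|\Sigma_k|\vol(\Omega_\delta)/4\pi^2$. Now apply \eqref{rankone} and let $\delta\to0$.
\end{proof}

\begin{lem}\label{lower}
There is $C=C(m)$ such that, for every admissible $p$, all large $l$, and $z=\lambda+i\mu\in\partial\mathcal D_l$,
\begin{equation*}
\log|s_V(z)|\ge\tfrac43\big(1-(1-p^2)^{3/2}\big)\lambda^2\mu-C\lambda^2\log\lambda.
\end{equation*}
\end{lem}
\begin{proof}
We have $s_V=\prod_jS_j^{2j+1}$, where $S_j$ is the determinant of $I+T_VQ$ on the radial multiples of one harmonic of degree $j$. Formula \eqref{krein} and its analogue for $R_0(z)$ give
\begin{equation*}
S_j=F_j/(1+g_j(-z)X_{V,j}),\qquad F_j=1+g_j(z)X_{V,j}.
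\end{equation*}
By \eqref{g}, $|g_j(-z)|\le1/2\mu$, so $|S_j|\ge|F_j|/2$. For $p_j\le p_*$, Lemma~\ref{sep}, \eqref{F}, and \eqref{Fl} give $|S_j|\ge\lambda^{-m-3}/E_j$. For $p_j>p_*$, Lemma~\ref{apriori} gives $|S_j|\ge1/4$. For $j\ge2\lambda$, $|S_j-1|$ is exponentially small in $j$ by \eqref{jbound}. Therefore
\begin{equation*}
\log|s_V|\ge2\mu\sum_{p_j\le p}(2j+1)\sqrt{1-p_j^2}-C\lambda^2\log\lambda.
\end{equation*}
Comparing the sum with an integral finishes the proof.
\end{proof}

\begin{lem}\label{mean}
If $\Omega=B$, then the mean of $|w|$ over $S$ is at least $|c|$.
\end{lem}
\begin{proof}
Let $z=i\sigma$ with $\sigma$ large, and put $i_l(t)=i^{-l}j_l(it)>0$. For $Y$ of degree $l$ define $\Phi Y=\sqrt{2\sigma}\,i_l(\sigma r)Y\in L^2(B)$ and $JY=(-1)^lY$. By \eqref{Q}, $Q=\Phi J\Phi^*$. Thus
\begin{equation*}
s_W(i\sigma)=\det(I+JH_W),\qquad H_W=\Phi^*T_W\Phi=H_W^*.
\end{equation*}
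For a function $f$ on $B$ write $M[f]=\Phi^*f\Phi$. Let $b_l(\sigma)>0$ be the eigenvalue of $M[\rho^m/m!]$ on degree $l$. We have $M[\rho^{m+1}]\le C\sigma^{-1}M[\rho^m]$. This is a direct computation on degree zero, and it follows on all degrees because $i_l/i_0$ is increasing. Also $T_W-W=-W(-\Delta+W+\sigma^2)^{-1}W$, so $\pm(T_W-W)\le C\sigma^{-2}\rho^m$. Hence $H_V$ has eigenvalues $(c+O(\sigma^{-1}))b_l$, uniformly in $l$, and
\begin{equation*}
\pm H_W\le N:=M\big[(|w|+C\sigma^{-1})\rho^m/m!\big].
\end{equation*}

We can write $H_W=N^{1/2}H'N^{1/2}$ with $\norm{H'}\le1$. So each exterior power of $H_W$ has trace norm at most the trace of the same exterior power of $N$, and $|s_W|\le\det(I+N)$. Let $\theta$ be any number such that $\theta|c|$ exceeds the mean of $|w|$. For large $\sigma$ we have $\tr\Pi_lN\le(2l+1)\theta|c|b_l$. Hadamard's inequality and the concavity of the logarithm give
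\begin{equation}\label{had}
|s_W(i\sigma)|\le\prod_l(1+\theta|c|b_l)^{2l+1}.
\end{equation}

The numbers $b_l$ decrease in $l$, and each increases from $0$ to $\infty$ with $\sigma$. Since $i_l(t)\ge t^l/(2l+1)!!$, they are exponentially large in $\sigma$ for $l\le\sigma+2$. Since $i_{l+1}(t)/i_l(t)\le t/(2l+3)$, we have $b_{l+1}\le b_l/4$ for $l\ge\sigma$. For large $n$ choose $\sigma$ with $|c|b_n(\sigma)=2$. Then $\sigma\to\infty$ with $n$, and $\sigma<n$. Moreover $|c|b_l\le2\cdot4^{n-l}$ for $l>n$, while $|c|b_l\ge2\cdot4^{n-l}$ for $\sigma\le l\le n$. Put $\mathcal S=\sum_{l\le n}(2l+1)\log(|c|b_l)$. Summing geometric series in \eqref{had} and in the product for $s_V$, we find
\begin{equation*}
\log|s_W(i\sigma)|\le\mathcal S+n^2\log\theta+o(n^2),\qquad\log|s_V(i\sigma)|=\mathcal S+o(n^2).
\end{equation*}
By \eqref{ss}, $\theta\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
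On $\partial\mathcal D_l$ we have $\mu/\log\lambda\to\kappa$. So \eqref{ss} and Lemmas~\ref{volume} and~\ref{lower} give
\begin{equation*}
\pi^{-1}\vol\Omega\ge\tfrac43\big(1-(1-p^2)^{3/2}\big)-C/\kappa,
\end{equation*}
with $C$ independent of $p$. As $p\to1$ we have $\kappa\to\infty$, so $\vol\Omega\ge4\pi/3$. By Theorem~\ref{widththm}, $\Omega$ has diameter $2$. The isodiametric inequality states that a convex body of diameter $2$ has volume at most $4\pi/3$, with equality only for a ball \cite{Sch}. After a translation of $W$, which does not change $D_W$, we therefore have $\Omega=B$.

By \eqref{inv} the mean of $w^2$ is $c^2$, and by Lemma~\ref{mean} the mean of $|w|$ is at least $|c|$. So equality holds in the Cauchy--Schwarz inequality, and $|w|\equiv|c|$. Being real and continuous, $w$ is constant.
\end{proof}

\section{The difference of the two potentials}\label{final}
\begin{proof}[Proof of Theorem~\ref{main}]
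By Theorem~\ref{ball} we may assume that $\Omega=B$ and $w\equiv\pm c$. Let $p$ be admissible. Theorem~\ref{cluster}(ii), applied to $V$, shows that $D_W(-z)=D_V(-z)$ has zeros in $\mathcal D_l$. Part (i) then excludes $w\equiv-c$.

Now $z_l(W)=z_l(V)$ for all large $l$. Hence, for almost every $p\in(0,1)$,
\begin{equation*}
\mathcal X(\overline W-V)(p)=-\frac\gamma{c\sqrt{1-p^2}}.
\end{equation*}
The left side is bounded, so $\gamma=0$. Abel's inversion formula gives $\overline W=V$. The spherical mean is an orthogonal projection in $L^2$, so by \eqref{inv}
\begin{equation*}
\norm{W-V}_2^2=\norm W_2^2-\norm{\overline W}_2^2=0.\qedhere
\end{equation*}
\end{proof}

We end with the finite data problem. Say that the resonances of two potentials are \emph{$\eps$-close in the disk of radius $R$} if they can be paired, with multiplicity, so that every resonance in that disk has a partner and partners are at most $\eps$ apart.

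\begin{cor}[Conditional stability]\label{stab}
Let $\mathcal W$ be a set of potentials satisfying Assumption~\ref{A}, supported in a fixed bounded set, and compact in $L^2$. Let $V$ be a radial potential satisfying Assumption~\ref{A}. For every $\alpha>0$ there are $R$ and $\eps>0$ with the following property. If $W\in\mathcal W$ and the resonances of $W$ and $V$ are $\eps$-close in the disk of radius $R$, then
\begin{equation*}
\inf_{x_0\in\real^3}\norm{W-V(\cdot-x_0)}_2\le\alpha.
\end{equation*}
\end{cor}
\begin{proof}
Otherwise there are counterexamples $W_n\in\mathcal W$ for $R=n$ and $\eps=1/n$. A subsequence converges in $L^2$ to some $W\in\mathcal W$, whose distance from every translate of $V$ is at least $\alpha$. On a fixed large ball, $W_nR_0(z)\to WR_0(z)$ in Hilbert--Schmidt norm, locally uniformly in $z$. So $D_{W_n}\to D_W$ locally uniformly. By Hurwitz's theorem $W$ and $V$ have the same resonances, which contradicts Theorem~\ref{main}.
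\end{proof}

\end{document}
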